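\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mft}{{\mathfrak t}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\Spin}{{\mathrm{Spin}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Quaternionic GKM$_3$ graphs and root systems}
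\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertsches and Loiudice stated that a GKM$_3$ graph with quaternionic structure comes from $\HH P^n$ or from a Grassmannian of complex $2$-planes, provided that its quaternionic $2$-faces are biangles or noncomplex triangles and its complex $2$-faces have three or four sides. This is false as it stands: the Wolf spaces of types $D$ and $E$ are counterexamples. Under the same hypotheses we prove that these are the only missing cases, and we determine exactly when the original conclusion holds. The proof is short. Apart from the elementary case of $\HH P^n$, the compatible choices of signs at the vertices of the graph form a simply laced root system.
\end{abstract}

\maketitle

\section{Introduction}

GKM theory \cite{GKM} replaces a suitable torus action by a graph, whose vertices are the fixed points and whose edges are the invariant $2$-spheres, labelled by their isotropy weights. Such graphs can be studied abstractly \cite{GZ}. If any three labels at a vertex are linearly independent, the graph is called GKM$_3$; then any two edges at a vertex span a polygon, called a $2$-face, and one may try to recover the graph from the shapes of these polygons. Goertsches and Wiemeler \cite{GW} did this for the graphs that arise in positive sectional curvature.

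Goertsches and Loiudice \cite{GL} introduced \emph{quaternionic structures} on GKM graphs in order to treat almost quaternionic manifolds in the same way. Such a structure divides the $2$-faces into quaternionic and complex ones; the definitions are recalled in Section \ref{sec:graphs}. Guided by positive quaternion-K\"ahler geometry, they consider the following condition.
\begin{enumerate}
\item[$(*)$] Each quaternionic $2$-face is a biangle or a noncomplex triangle, and each complex $2$-face is a triangle or a quadrangle.
\end{enumerate}
Their main theorem \cite[Theorems 1.1 and 7.1]{GL}\footnote{All references to \cite{GL} are to the arXiv version.} asserts that a GKM$_3$ graph with quaternionic structure satisfying $(*)$ belongs to a torus action on $\HH P^n$ or on a Grassmannian of complex $2$-planes.

\emph{That assertion is false, so it cannot be proved in its original form.} The graph of the maximal torus of $\SO(8)$ acting on $\SO(8)/(\SO(4)\times\SO(4))$ satisfies all the hypotheses. It is $8$-valent with $12$ vertices, whereas the $8$-valent graphs of $\HH P^4$ and $\Gr_2(\CC^6)$ have $5$ and $15$ vertices. We verify this in Section \ref{sec:wolf}, where we also locate the faulty step. Our main result keeps the hypotheses unchanged and completes the list.

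\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected abstract GKM$_3$ graph with a quaternionic structure satisfying $(*)$. Then $\Gamma$ is the GKM graph of a torus action by quaternion-K\"ahler automorphisms on one of the Wolf spaces
\begin{gather*}
\HH P^n,\qquad \Gr_2(\CC^{n+2}),\qquad \SO(2r)/(\SO(4)\times\SO(2r-4))\quad (r\geq 4),\\
E_6/\SU(6)\Sp(1),\qquad E_7/\Spin(12)\Sp(1),\qquad E_8/E_7\Sp(1).
\end{gather*}
Conversely, for each of these spaces the graph of the action of a maximal torus satisfies the hypotheses.
\end{theorem}

It follows that the conclusion stated in \cite{GL} holds if and only if no three edges at a vertex pairwise span quadrangles. For a $2n$-valent graph this is automatic if $n$ is odd or $n=2$, and it can fail for every even $n\geq 4$; see Corollary \ref{cor:original} and Example \ref{ex:counter}.

The argument in \cite{GL} analyses the possible configurations around a quadrangle, constructs octahedral $4$-faces, and then assembles the graph from them. We need none of these steps. One linear equation for each complex $2$-face shows that the quaternionic $2$-faces are either all biangles or all triangles. In the first case the graph can be written down at once. In the second case we regard the two compatible choices of signs at each vertex as a pair of opposite roots, define their inner products by adjacency, and check the axioms of a root system. No result of \cite{GL} is used. The classification of root systems and the standard description of Wolf spaces and their graphs serve only to name the outcome.

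Several ingredients have precedents. Transporting the quaternionic weight around a $2$-face is an idea from \cite{GL}, and our treatment of $\HH P^n$ follows \cite{GL} and \cite{GW}. The GKM$_3$ property of the Wolf spaces of types $D$ and $E$ is contained in the results of Kuroki and Solomadin \cite[Section 3.1]{KS}. Our construction of the root system is inspired by the theorem of Cameron, Goethals, Seidel and Shult \cite{CGSS} that indecomposable star-closed systems of lines at $60^\circ$ and $90^\circ$ are of type $A$, $D$ or $E$. The quaternionic triangles play the role of their stars, but here no Euclidean space is given in advance. On the geometric side, the weights at fixed points of contact Fano manifolds are compared with the roots of the automorphism group in \cite{BWW, ORSW}. We know of no earlier correction of the statement in \cite{GL}, and of no earlier proof of Theorem \ref{thm:main}.

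\section{GKM graphs and quaternionic structures}\label{sec:graphs}

Let $T$ be a torus with character lattice $\ZZ^m\subset\mft^*$. Graphs are finite, connected and of constant positive valence. They may have multiple edges but no loops. An oriented edge $e$ runs from $i(e)$ to $t(e)$, its reverse is $\bar e$, and $E_v$ is the set of oriented edges that start at $v$.

\begin{definition}
An \emph{abstract GKM$_3$ graph} is a graph with labels $\alpha(e)=\alpha(\bar e)\in\ZZ^m/\pm1$ such that
\begin{enumerate}
\item the labels of any two or three distinct edges at a vertex are linearly independent;
\item there is a \emph{compatible connection}, that is, a family of bijections $\nabla_e\colon E_{i(e)}\to E_{t(e)}$ with $\nabla_ee=\bar e$, $\nabla_{\bar e}=\nabla_e^{-1}$ and $\alpha(\nabla_ef)\equiv\pm\alpha(f)$ modulo $\ZZ\alpha(e)$.
\end{enumerate}
\end{definition}

The connection is unique by (1). Let $e,f\in E_v$ be distinct, and consider the edges whose labels lie in the plane spanned by $\alpha(e)$ and $\alpha(f)$. At most two of them meet at any vertex, and if two meet at one end of such an edge, then by (2) two meet at the other end. Their component through $v$ is therefore a cycle, the \emph{$2$-face spanned by $e$ and $f$}. In this cycle $e$ is followed by $\nabla_ef$.

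The next definition is \cite[Definition 4.5]{GL} in different notation. What we call a frame is there a full set of quaternionically compatible lifts.

\begin{definition}\label{def:quat}
A \emph{quaternionic structure} assigns to each vertex $v$ a \emph{quaternionic weight} $\lambda(v)\in\mft^*/\pm1$ and a partition of $E_v$ into \emph{quaternionic pairs} $\{e,e'\}$, subject to two conditions.
\begin{enumerate}
\item At each vertex $v$ there is a \emph{frame} $p$, by which we mean a choice of lifts $\lambda_p,\alpha_p(e)\in\mft^*$ of $\lambda(v)$ and of the labels at $v$ such that
\[
\alpha_p(e)+\alpha_p(e')=\lambda_p\qquad\text{for all } e\in E_v.
\]
\item The connection maps pairs to pairs, and for each frame $p$ at $v$ and each $e\in E_v$ there is a frame $pe$ at $t(e)$ with
\[
\alpha_{pe}(\bar e)=-\alpha_p(e),\qquad
\alpha_{pe}(\nabla_ef)\in\alpha_p(f)+\ZZ\alpha_p(e)\quad\text{for all } f\in E_v.
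\]
\end{enumerate}
\end{definition}

The congruence $\lambda_{pe}\equiv\lambda_p$ modulo $\alpha(e)$, also required in \cite{GL}, follows by adding the conditions for $f$ and $f'$. We call $\alpha_p(e)$ the \emph{weight} of $e$ in the frame $p$, and $pe$ the \emph{transport} of $p$ along $e$. Since $\alpha(e)$ and $\alpha(e')$ are independent, each vertex carries exactly two frames, $p$ and $-p$, and they differ in every sign. Consequently
\[
(pe)\bar e=p,\qquad (-p)e=-(pe).
\]

A $2$-face is \emph{quaternionic} if it is spanned by a quaternionic pair, and \emph{complex} otherwise. A quaternionic triangle is \emph{noncomplex} if the quaternionic weight at each of its vertices is the label of the opposite edge \cite[Example 4.11]{GL}. This explains all the terms in $(*)$.

\section{The Wolf spaces of types $A$, $C$, $D$ and $E$}\label{sec:wolf}

Let $\Phi$ be a root system of type $A_r$ or $C_r$ with $r\geq2$, $D_r$ with $r\geq4$, or $E_6$, $E_7$, $E_8$. We scale the inner product so that long roots $\theta$ satisfy $(\theta,\theta)=2$; outside type $C$ all roots count as long. The reflection in a root $\beta$ is denoted $s_\beta$. For a long root $\theta$ put
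\[
B_\theta=\{\beta\in\Phi\mid(\beta,\theta)=1\}.
\]

Let $G$ be the compact adjoint group of type $\Phi$ and $S$ a maximal torus, so that the character lattice of $S$ is $\ZZ\Phi$. The Wolf space of type $\Phi$ is $M_\Phi=G/K$, where $K\supset S$ is the connected subgroup whose roots are $\pm\theta$ and the roots orthogonal to $\theta$. The group $G$ acts on it by quaternion-K\"ahler automorphisms \cite{Wolf}.

By \cite[Theorem 2.4]{GHZ} the $S$-action on $G/K$ is GKM. Its vertices are the cosets in the quotient $W_G/W_K$ of Weyl groups, and each pair of roots $\pm\beta$ not belonging to $K$ gives an edge from $[w]$ to $[ws_\beta]$ with label $\pm w\beta$. In our case these roots are the elements of $\pm B_\theta$, the group $W_G$ is transitive on long roots, and $W_K$ is the stabilizer of $\{\pm\theta\}$. We obtain the following graph $\Gamma_\Phi$.
\begin{enumerate}
\item The vertices are the pairs $\pm\theta$ of long roots. The quaternionic weight at $\pm\theta$ is $\pm\theta$.
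\item The edges at $\pm\theta$ correspond to the roots $\beta\in B_\theta$. The edge $\beta$ has label $\pm\beta$, ends at $\pm s_\beta\theta$, and is paired with $\beta'=\theta-\beta$.
\end{enumerate}
For instance, $C_{n+1}$ has the roots $\pm2\eps_i$ and $\pm\eps_i\pm\eps_j$, where $0\leq i,j\leq n$ and $i\neq j$. Its graph has the vertices $\pm2\eps_i$, and $\pm2\eps_i$ is joined to $\pm2\eps_j$ by a quaternionic pair of edges with labels $\pm(\eps_i-\eps_j)$ and $\pm(\eps_i+\eps_j)$.

Given a homomorphism $\varphi\colon\ZZ\Phi\to\ZZ^m$, let $\Gamma_\Phi^\varphi$ be the result of applying $\varphi$ to all labels and quaternionic weights of $\Gamma_\Phi$.

\begin{lemma}\label{lem:realize}
If the labels at each vertex of $\Gamma_\Phi^\varphi$ are pairwise independent, then $\Gamma_\Phi^\varphi$ is the GKM graph of a $T$-action on $M_\Phi$ by quaternion-K\"ahler automorphisms.
\end{lemma}

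\begin{proof}
Let $T$ act through the homomorphism $T\to S$ dual to $\varphi$. Every component of the fixed set of a subtorus of $S$ contains an $S$-fixed point \cite[Section 2.2.3]{GHZ}. At these points the $T$-weights $\pm\varphi(\beta)$ are pairwise independent. Hence $T$ and $S$ have the same fixed points and the same one-skeleton.
\end{proof}

The next proposition is the converse part of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:models}
The graph $\Gamma_\Phi$ is a GKM$_3$ graph with quaternionic structure, and it satisfies $(*)$.
\end{proposition}

\begin{proof}
The roots in $B_\theta$ have equal length and lie in the affine hyperplane $(\,\cdot\,,\theta)=1$. No two of them are proportional, and three dependent ones would be collinear points on a sphere. This gives the GKM$_3$ condition.

The root $\theta$ together with $B_\theta$ is a frame. For $\beta\in B_\theta$, the reflection $s_\beta$ maps $B_\theta$ onto $B_{s_\beta\theta}$, respects pairs, sends $\beta$ to $-\beta$, and changes each root by an integer multiple of $\beta$. So the reflections define a compatible connection, and Definition \ref{def:quat} is satisfied.

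In type $C$ the quaternionic $2$-faces are biangles. The complex ones are triangles, because for $j\neq l$ the difference of $\eps_i\pm\eps_j$ and $\eps_i\pm\eps_l$ labels an edge between $\pm2\eps_j$ and $\pm2\eps_l$.

In the other types, distinct edges $\beta,\gamma\in B_\theta$ lead to $\theta-\beta$ and $\theta-\gamma$, and in their $2$-face $\beta$ is followed by $s_\beta\gamma$. There are three cases.
\begin{itemize}
\item $(\beta,\gamma)=-1$. This is equivalent to $|\theta-\beta-\gamma|^2=0$, that is, to $\gamma=\beta'$. The edge $s_\beta\gamma=\theta$ leads from $\gamma$ to $-\beta$. The face is a noncomplex triangle with vertices $\pm\theta,\pm\gamma,\pm\beta$.
\item $(\beta,\gamma)=1$. The edge $s_\beta\gamma=\gamma-\beta$ leads from $\theta-\beta$ to $\theta-\gamma$, so the face is a triangle.
\item $(\beta,\gamma)=0$. The face is the quadrangle through $\theta$, $\theta-\beta$, $\theta-\beta-\gamma$ and $\theta-\gamma$.\qedhere
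\end{itemize}
\end{proof}

\begin{example}\label{ex:counter}
In $D_r=\{\pm\eps_i\pm\eps_j\mid 1\leq i<j\leq r\}$ take $\theta=\eps_1+\eps_2$. Then $B_\theta$ consists of the $4(r-2)$ roots $\eps_i\pm\eps_j$ with $i\leq2<j$. Writing $2n$ for the valence, so that $\dim M_\Phi=4n$, the data for all types are as follows.
\[
\begin{array}{c|cccccc}
\Phi & C_{n+1} & A_{n+1} & D_r & E_6 & E_7 & E_8\\ \hline
n & n & n & 2r-4 & 10 & 16 & 28\\
\text{vertices} & n+1 & \binom{n+2}{2} & r(r-1) & 36 & 63 & 120
\end{array}
\]
The corresponding spaces are listed in the same order in Theorem \ref{thm:main}. For any GKM action, the valence is half the dimension and the number of vertices is the Euler characteristic. In types $D$ and $E$ the number of vertices lies strictly between $n+1$ and $\binom{n+2}{2}$; note that $r(r-1)=(n+2)(n+4)/4$. So these graphs belong to no torus action on a quaternionic projective space or a Grassmannian of complex $2$-planes. By Proposition \ref{prop:models} they contradict \cite[Theorem 7.1]{GL}, and the manifolds $M_\Phi$ contradict \cite[Corollary 7.9]{GL}.
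\end{example}

\begin{remark}
The gap is in the proof of \cite[Proposition 7.8]{GL}. In the notation used there, the weights $\alpha_3,\alpha_4$ span a complex triangle, and so do $\alpha_4,\alpha_5$. It is then asserted that the edge from $v_{13}$ to either $v_{15}$ or $v_{25}$ has label $\pm(\alpha_3-\alpha_5)$. But an edge to $v_{25}$ has label $\pm(\lambda-\alpha_3-\alpha_5)$. This case occurs in $D_4$ for
\[
\lambda=\eps_1+\eps_2,\quad \alpha_3=\eps_1+\eps_3,\quad \alpha_4=\eps_1+\eps_4,\quad \alpha_5=\eps_1-\eps_3,
\]
where $\alpha_3-\alpha_5=2\eps_3$ is not a label at all.
\end{remark}

\section{The main result}\label{sec:main}

Let $\Gamma$ be a $2n$-valent graph as in Theorem \ref{thm:main}. By Lemma \ref{lem:realize} it suffices to show that $\Gamma\cong\Gamma_\Phi^\varphi$ for some $\Phi$ and $\varphi$.

For a frame $p$ at $v$ and $e,f\in E_v$, define the integer $c(e,f)$ by
\[
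\alpha_{pe}(\nabla_ef)=\alpha_p(f)-c(e,f)\,\alpha_p(e).
\]
It is the same for $p$ and $-p$, and $c(e,e)=2$. Adding the equations for $f$ and $f'$ gives
\begin{equation}\label{eq:k}
\lambda_{pe}=\lambda_p-k(e)\,\alpha_p(e),\qquad\text{where } k(e)=c(e,f)+c(e,f').
\end{equation}
The first equation shows that $k(e)$ does not depend on $f$, and that $k(\bar e)=k(e)$.

In the quaternionic $2$-face of $e$, the next edge is $\nabla_ee'$. It is the partner of $\bar e$, so its weight is
\begin{equation}\label{eq:next}
\alpha_{pe}(\nabla_ee')=\lambda_{pe}+\alpha_p(e)=\lambda_p-(k(e)-1)\,\alpha_p(e).
\end{equation}
This must be $\pm(\lambda_p-\alpha_p(e))$ if the face is a biangle, and $\pm\lambda_p$ if it is a noncomplex triangle. As $\lambda_p$ and $\alpha_p(e)$ are independent, $k(e)=2$ in the first case and $k(e)=1$ in the second. In particular $k(e')=k(e)$.

\begin{lemma}\label{lem:faces}
The function $k$ is constant. If $e,f\in E_v$ span a complex $2$-face, then transport around this face returns each frame to itself, and $c(e,f)$ equals $1$ for a triangle and $0$ for a quadrangle.
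\end{lemma}

\begin{proof}
Let $p$ be a frame at $v$, and put $a=\alpha_p(e)$ and $b=\alpha_p(f)$. The weights $a$, $b$, $\lambda_p-a$ of $e$, $f$, $e'$ are independent, so $\lambda_p$ is not in the span of $a$ and $b$. By \eqref{eq:k}, transport around the face changes $\lambda_p$ by an element of this span. It therefore returns $p$ and not $-p$.

Put $c=c(e,f)$ and $d=c(f,e)$. The edges $g=\nabla_ef$ and $h=\nabla_fe$ have the weights $b-ca$ and $a-db$ in the frames $pe$ and $pf$; see Figure \ref{fig:faces}.

\begin{figure}[h]
\begin{tikzpicture}[>=stealth, v/.style={circle,fill,inner sep=1.8pt}]
\node[v,label=below left:$p$] (a) at (0,0) {};
\node[v,label=below right:$pe$] (b) at (2.2,0) {};
\node[v,label=above left:$pf$] (c) at (0,2) {};
\draw[->,very thick] (a) -- node[below]{$a$} (b);
\draw[->,very thick] (a) -- node[left]{$b$} (c);
\draw[->,very thick] (b) -- node[above right]{$b-ca$} (c);
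\node[v,label=below left:$p$] (A) at (5.5,0) {};
\node[v,label=below right:$pe$] (B) at (7.7,0) {};
\node[v,label=above left:$pf$] (C) at (5.5,2) {};
\node[v] (D) at (7.7,2) {};
\draw[->,very thick] (A) -- node[below]{$a$} (B);
\draw[->,very thick] (A) -- node[left]{$b$} (C);
\draw[->,very thick] (B) -- node[right]{$b-ca$} (D);
\draw[->,very thick] (C) -- node[above]{$a-db$} (D);
\end{tikzpicture}
\caption{Frames and weights on a complex $2$-face}\label{fig:faces}
\end{figure}

In a triangle, $h=\bar g$ and $(pe)g=pf$. Hence $b-ca=-(a-db)$, so $c=d=1$. Computing $\lambda_{pf}$ along both routes gives $k(e)a+k(g)(b-a)=k(f)b$, and thus $k(e)=k(g)=k(f)$.

In a quadrangle, $(pe)g=(pf)h$, and the two routes give
\[
k(e)a+k(g)(b-ca)=k(f)b+k(h)(a-db).
\]
Comparing the coefficients of $a$, we find
\begin{equation}\label{eq:quad}
c(e,f)\,k(g)=k(e)-k(h).
\end{equation}

Now let $e\in E_v$ be an edge with $k(e)=1$. By \eqref{eq:quad}, $c(e,f)\leq0$ whenever $e$ and $f$ span a quadrangle. For every $f\in E_v\setminus\{e,e'\}$ we have $c(e,f)+c(e,f')=1$, so $e$ spans a triangle with $f$ or with $f'$. In either case $k(f)=k(f')=1$. Since $k$ takes only the values $1$ and $2$, it is constant on each $E_v$, and hence on the connected graph $\Gamma$. Finally, \eqref{eq:quad} now gives $c(e,f)=0$ for every quadrangle.
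\end{proof}

\begin{proposition}\label{prop:k2}
If $k=2$, then $\Gamma\cong\Gamma_\Phi^\varphi$ with $\Phi$ of type $C_{n+1}$.
\end{proposition}

\begin{proof}
All quaternionic $2$-faces are biangles. As $c(e,f)+c(e,f')=2$, Lemma \ref{lem:faces} shows that all complex $2$-faces are triangles.

Fix a frame $p$ at a vertex $v_0$ and put $x_0=\lambda_p/2$. Write the weights of the pairs $e_i,e_i'$ at $v_0$ as $x_0-x_i$ and $x_0+x_i$, for $1\leq i\leq n$. Both edges of a pair end at the same vertex $v_i$, which has quaternionic weight $\pm2x_i$ by \eqref{eq:k}. For $i\neq j$, the triangles spanned by $e_i$ with $e_j$ and with $e_j'$ show that $v_i\neq v_j$, and that the pair $\nabla_{e_i}e_j,\nabla_{e_i}e_j'$ joins $v_i$ to $v_j$ with labels $\pm(x_i-x_j)$ and $\pm(x_i+x_j)$.

We have found all $2n$ edges at each of $v_0,\dots,v_n$, and hence the whole graph. Let $\varphi$ be the linear map $\eps_i\mapsto x_i$. It sends the generators $2\eps_0$ and $\eps_0-\eps_i$ of the root lattice to $\lambda_p$ and $\alpha_p(e_i)$, which lie in $\ZZ^m$.
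\end{proof}

From now on let $k=1$. Then \eqref{eq:k} reads
\begin{equation}\label{eq:neighbour}
\lambda_{pe}=\lambda_p-\alpha_p(e)=\alpha_p(e').
\end{equation}
Thus \emph{the quaternionic weight of any neighbour of a vertex is a label at that vertex}. Moreover, different edges at a vertex lead to different quaternionic weights, so $\Gamma$ has no multiple edges.

Let $\Phi$ be the set of all frames of $\Gamma$. For $p,q\in\Phi$ put
\[
(p,q)=\begin{cases}
\pm2 & \text{if } q=\pm p,\\
\pm1 & \text{if } q=\pm pe \text{ for some edge } e,\\
0 & \text{if the vertices of $p$ and $q$ are distinct and not adjacent.}
\end{cases}
\]
This is well defined because $\Gamma$ has neither loops nor multiple edges. It is symmetric, and it changes sign with either argument.

\begin{lemma}\label{lem:linear}
For all frames $x,p\in\Phi$ and every edge $e$ at the vertex of $p$,
\begin{equation}\label{eq:linear}
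(x,p)=(x,pe)+(x,pe').
\end{equation}
\end{lemma}

\begin{proof}
The partner $\bar e'$ of $\bar e$ is the third edge of the quaternionic triangle spanned by $e$ and $e'$, so $(pe)\bar e'=\pm pe'$. By \eqref{eq:neighbour} we have $\lambda_{(pe)\bar e'}=\alpha_{pe}(\bar e)=-\alpha_p(e)=-\lambda_{pe'}$. Hence
\begin{equation}\label{eq:star}
(pe)\bar e=p,\qquad (pe)\bar e'=-pe'.
\end{equation}

Next we show that for any two edges $e,f$ at the vertex of $p$,
\begin{equation}\label{eq:gram}
(pe,pf)=c(e,f).
\end{equation}
For $f=e$ both sides equal $2$. For $f=e'$ both equal $-1$, by \eqref{eq:star} and \eqref{eq:k}. If $e$ and $f$ span a complex triangle, both equal $1$ by Lemma \ref{lem:faces}. If they span a quadrangle, then $c(e,f)=0$, so $\nabla_ef$ has weight $\alpha_p(f)$, while $\nabla_ee'$ has weight $\lambda_p$ by \eqref{eq:next}. By the GKM$_3$ condition the difference $\lambda_p-\alpha_p(f)=\lambda_{pf}$ is not, up to sign, a label at $t(e)$. So $t(f)$ is not a neighbour of $t(e)$, and $(pe,pf)=0$.

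Now consider equation \eqref{eq:linear}. It passes into an equivalent equation if we exchange $e$ and $e'$, or replace $p$ by $-p$. By \eqref{eq:star} the same is true if we replace $p$ and $e$ by $pe$ and $\bar e$. We may therefore take for $p$ any of the six frames on the quaternionic triangle. If $(x,\cdot\,)$ vanishes on all six, there is nothing to prove. Otherwise we choose $p$ with $(x,p)>0$. If $x=p$, the equation reads $2=1+1$. If $x=pf$, then by \eqref{eq:gram} it reads $1=c(f,e)+c(f,e')$, which is \eqref{eq:k}.
\end{proof}

Together with Proposition \ref{prop:k2}, the next statement proves Theorem \ref{thm:main}.

\begin{proposition}\label{prop:k1}
If $k=1$, then the set $\Phi$ of frames is a root system of type $A_r$ $(r\geq2)$, $D_r$ $(r\geq4)$, $E_6$, $E_7$ or $E_8$, and $\Gamma\cong\Gamma_\Phi^\varphi$ with $\varphi(p)=\lambda_p$.
\end{proposition}

\begin{proof}
Let $V$ be the real vector space with generators $[p]$, $p\in\Phi$, and relations
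\[
[-p]=-[p],\qquad [p]=[pe]+[pe'].
\]
By \eqref{eq:neighbour}, $[p]\mapsto\lambda_p$ defines a linear map $\varphi\colon V\to\mft^*$. By Lemma \ref{lem:linear}, $(\,\cdot\,,\cdot\,)$ defines a symmetric bilinear form on $V$. Since $(p,q)=2$ holds exactly for $q=p$, the vectors $[p]$ are nonzero and distinct. We may thus regard $\Phi$ as a finite spanning subset of $V$.

The reflection $s_p(x)=x-(x,p)p$ sends $\pm p$ to $\mp p$ and $\pm pe$ to $\mp pe'$, and it fixes all other frames. So the $s_p$ permute $\Phi$ and generate a finite group. Choose a Euclidean inner product $\langle\,\cdot\,,\cdot\,\rangle$ on $V$ invariant under this group. Then $s_p$ is the orthogonal reflection along $p$, that is,
\[
(x,p)=\frac{2\langle x,p\rangle}{\langle p,p\rangle}.
\]
By the symmetry of the left side, frames at adjacent vertices have equal length. As $\Gamma$ is connected, all frames have equal length, and $(\,\cdot\,,\cdot\,)$ is a positive multiple of $\langle\,\cdot\,,\cdot\,\rangle$.

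Hence $\Phi$ is a root system with a single root length. It is irreducible because $\Gamma$ is connected, and it has rank at least $2$ because $\Gamma$ has an edge. Such root systems are exactly those in the statement \cite[Theorem 11.4]{Hum}.

It remains to compare the graphs. Clearly $\varphi(\ZZ\Phi)\subset\ZZ^m$. The vertices of $\Gamma$ are the pairs $\pm p$, with quaternionic weights $\pm\varphi(p)$. By the definition of the form, $e\mapsto\beta=pe'$ is a bijection from the edges at $\pm p$ onto $B_p$, and it sends $e'$ to $p-\beta$. The edge $e$ has weight $\alpha_p(e)=\varphi(\beta)$ by \eqref{eq:neighbour}, and it leads to $pe=p-\beta=s_\beta p$. This is the description of $\Gamma_\Phi^\varphi$.
\end{proof}

We can now say exactly when the conclusion stated in \cite{GL} is valid.

\begin{corollary}\label{cor:original}
For a $2n$-valent graph $\Gamma$ as in Theorem \ref{thm:main}, the following are equivalent.
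\begin{enumerate}
\item $\Gamma$ is the GKM graph of a torus action by quaternion-K\"ahler automorphisms on $\HH P^n$ or $\Gr_2(\CC^{n+2})$.
\item No three edges at a vertex pairwise span quadrangles.
\end{enumerate}
Both hold if $n$ is odd, if $n=2$, or if the labels span a space of dimension greater than $n/2+2$.
\end{corollary}

\begin{proof}
We have $\Gamma\cong\Gamma_\Phi^\varphi$, and by Example \ref{ex:counter} condition (1) holds exactly in types $C$ and $A$. Since $\Gamma$ is GKM$_3$, it has the same connection and $2$-faces as $\Gamma_\Phi$. These faces were found in the proof of Proposition \ref{prop:models}: there are no quadrangles in type $C$, and in the other types two edges span a quadrangle exactly when the corresponding roots are orthogonal.

In type $A$, with $\theta=\eps_1-\eps_2$, the set $B_\theta$ is the union of the families $\{\eps_1-\eps_j\}_{j\geq3}$ and $\{\eps_j-\eps_2\}_{j\geq3}$. Neither family contains two orthogonal roots, so (2) holds. In types $D$ and $E$, let $-\theta$ be the simple root at the branch node of the Dynkin diagram. Its three neighbours are pairwise orthogonal elements of $B_\theta$, so (2) fails.

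Finally, the table in Example \ref{ex:counter} shows that in types $D$ and $E$ the number $n$ is even and at least $4$, and the rank of $\Phi$ is at most $n/2+2$.
\end{proof}

\end{document}
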